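\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Posted Prices for Related Machines: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selfish jobs arrive one by one at machines of different speeds. Each job joins a machine on which
its completion time plus the posted price is smallest. Feldman, Fiat, and Roytman (EC 2017) proved
that prices, updated between arrivals, can keep the makespan within a constant factor of the optimum,
however the jobs break ties. We give a self-contained proof of this theorem that takes about one page.
Our scheme stores a single number besides the machine loads, and its prices have a closed form.
We analyze the choices of the jobs directly, without emulating an auxiliary online algorithm.
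The competitive ratio also improves, from $12+4\epsilon$ to $8$.
\end{abstract}

\section{Introduction}

An online algorithm commits to each decision before it sees the rest of the input, and its
competitive ratio measures how much this can cost relative to the offline optimum. When the input
comes from selfish agents there is a second difficulty: the decision that is good for the system
may be one that the agent would rather avoid.

\vspace{2mm}
{\bf Dynamic posted prices.}
One remedy is to put a price on each option and leave the decision to the agent. The prices may
depend on the past, but they are fixed before the agent appears. The agent reports nothing, and so
has nothing to misreport. In exchange, the designer has to steer an agent about whom nothing is
known, and has no say when that agent is indifferent.

\vspace{2mm}
{\bf Makespan minimization in job scheduling.}
On related machines, selfish jobs that face no prices follow the greedy algorithm, whose competitive
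ratio for makespan is $\Theta(\log m)$ on $m$ machines. A central scheduler can achieve ratio $8$ with
the Slow-Fit algorithm~\cite{AAFPW97}. The main theorem of Feldman, Fiat, and Roytman~\cite{FFR17}
is that dynamic prices suffice for a constant ratio. Their proof introduces a relaxed version of
Slow-Fit, bounds its ratio, and then verifies, case by case, that suitable prices make the jobs
follow it. We show that a different choice of prices makes most of this work unnecessary.

\vspace{2mm}
{\bf Example.}
Take three machines with speeds $1,2,4$ and loads $0,0,2$, and post the prices $3,\frac72,2$.
A job of size $p$ faces the costs $3+p$, $\frac72+\frac p2$, and $4+\frac p4$. It picks the first
machine if $p<1$, the second if $1<p<2$, and the third if $p>2$. The prices have cancelled the loads,
and the job takes the slowest machine that needs less than one time unit to process it, or the
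fastest machine if there is none. At $p=1$ and $p=2$ it has two best choices, and either will do.
Our scheme applies this idea to the machines that are not yet too full.

\subsection{Our Model}

We use the related machines model of~\cite{FFR17}. The speeds $0<s_1\le\dots\le s_m$ are known, and
a machine is called \emph{fastest} if its speed is $s_m$. Jobs $1,\dots,n$ arrive in this order.
Job $j$ has size $p_j\ge0$ and takes time $p_j/s_i$ on machine $i$. The \emph{load} $\ell_i$ is the
total processing time of the jobs that have joined machine $i$ so far, and the \emph{makespan} is
$\max_i\ell_i$. We write $L^*$ for the optimal makespan of the entire sequence. In particular,
$p_j/s_m\le L^*$ for every job $j$.

Before each arrival, a \emph{dynamic pricing scheme} posts a price $\pi_i$ on every machine $i$,
using only the past. The arriving job $j$ then joins any machine that minimizes its cost
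\[
  \ell_i+\frac{p_j}{s_i}+\pi_i .
\]
The scheme is \emph{$c$-competitive} if the final makespan is at most $c\cdot L^*$ for every job
sequence and every way of breaking ties.

\subsection{Our Contributions}

We prove that there is a deterministic $8$-competitive dynamic pricing scheme for related machines
(Theorem~\ref{thm:main}). This is the main result of~\cite{FFR17}, obtained with a new scheme and a
smaller constant. The speeds and sizes are arbitrary, $L^*$ is unknown to the scheme, and the bound
has no additive term. The prices are finite and nonnegative, and are computed with $O(m)$ arithmetic
operations per job. Section~\ref{sec:related} contains the whole proof and uses no outside result.
Table~\ref{tab:compare} compares it with the original.

Feldman et al.\ also note that a constant ratio holds when jobs arrive in real time.
Appendix~\ref{app:time} derives this from our theorem in one paragraph.

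\begin{table}[t]
\centering
\small
\caption{The two schemes and their analyses.}
\label{tab:compare}
\vspace{1mm}
\begin{tabular}{lll}
\toprule
 & Feldman et al.~\cite{FFR17} & This paper\\
\midrule
Auxiliary algorithm & Flex-Fit & none\\
State besides the loads & an estimate, $m$ virtual loads & an estimate\\
Machines on offer & a chain extracted by sorting & all below a load threshold\\
Equal speeds & representatives & no special treatment\\
Ties & slack $\epsilon$, optional new phases & no special treatment\\
Competitive ratio & $12+4\epsilon$ & $8$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Techniques}

{\bf Separating the load from the size.}
Slow-Fit keeps an estimate $\Lambda$ of $L^*$. It sends job $j$ to the slowest machine with
$\hat\ell_i+p_j/s_i\le2\Lambda$, where $\hat\ell_i$ is the load received since $\Lambda$ last changed.
This test is awkward to price, because it mixes the load with the unknown size. Machines of the same
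speed may accept different sizes, although prices cannot make a job's preference between them depend
on its size. A faster machine may also accept less than a slower one.

We use two separate tests, $\ell_i\le3\Lambda$ and $p_j/s_i\le\Lambda$. The first does not involve
the job, so the scheme can apply it in advance. The second does not involve the load, so its
breakpoints $\Lambda s_i$ are already ordered by speed, and machines of equal speed that pass the
first test are interchangeable. The analysis needs only weak inequalities, and these hold for every
cost-minimizing choice. Ties therefore never have to be discussed.

\vspace{2mm}
{\bf Reading the estimate off the makespan.}
We do not double $\Lambda$. When all the fastest machines fail the load test, we reset $\Lambda$ to
half the current makespan. Each phase then starts with all loads at most $2\Lambda$ by definition,
so there are no virtual loads to maintain and no sum over phases to bound. The first job and very
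large jobs need no rules of their own: they join a fastest machine, where they take time at most $L^*$.

\subsection{Related Work}

\paragraph{Online Makespan Minimization.}
Working in phases with an estimate of the optimum, and preferring slow machines, are ideas of
Aspnes, Azar, Fiat, Plotkin, and Waarts~\cite{AAFPW97}. Lemma~\ref{lem:phase} below is an adaptation
of their counting argument, as is the corresponding lemma in~\cite{FFR17}. Separate tests for whether
a machine is saturated and whether it is fast enough for a job have been used without incentives,
by Bansal and Cloostermans~\cite{BC16} for maximum flow time and by Maack~\cite{M22} for load
balancing with migration. Without incentives, ratios below $8$ are known: $3+\sqrt8$ is due to
Berman, Charikar, and Karpinski~\cite{BCK00}, and about $4.86$ to Chen and Xiao~\cite{CX26}, whose
algorithm also works with total loads.

\paragraph{Dynamic Pricing Schemes for Online Settings.}
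Cohen, Eden, Fiat, and Je\.z~\cite{CEFJ15} studied dynamic prices for several online minimization
problems. The closest work to ours is~\cite{FFR17}. We take from it the device of summing price
differences along increasing speeds, with each difference chosen to make a job of a prescribed size
indifferent between two machines. Im, Moseley, Pruhs, and Stein~\cite{IMPS17} showed that pricing
schemes for related machines correspond to monotone immediate-dispatch algorithms, and designed such
an algorithm with a constant ratio for maximum flow time. That objective is the makespan when all
jobs are released together, so their work gives another route to a constant ratio. Our proof needs
neither the correspondence nor a flow time analysis.

\paragraph{Selfish Jobs and Selfish Machines.}
Li, Li, and Wu~\cite{LLW19} use prices of the same telescoping form to obtain almost well-behaved
schedules with ratio $O(\log m)$. Wang, Xu, and Zhang~\cite{WXZ25} obtain ratio $O(\log m)$ with a
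randomized mechanism that is truthful in expectation for both jobs and machines. As in their
mechanism and in~\cite{FFR17}, a job affects our estimate only after it has been placed.

\section{Pricing Related Machines}
\label{sec:related}

\subsection{The Pricing Scheme}

The scheme, Dynamic-Open, is given as Algorithm~\ref{alg:open}. It maintains a number $\Lambda$.
A machine is \emph{open} if $\ell_i\le3\Lambda$, and \emph{closed} otherwise. The resets of $\Lambda$
divide the run into \emph{phases}.

\begin{algorithm}[ht]
\DontPrintSemicolon
$\Lambda\leftarrow0$\;
\For{$j=1,2,\dots$, before job $j$ arrives}{
  \If{every fastest machine is closed}{
    $\Lambda\leftarrow\frac12\max_i\ell_i$ \quad (the current phase ends and a new one starts)\;
  }
  Let $v_1<\dots<v_k$ be the distinct speeds of the open machines\;
  $q_b\leftarrow\Lambda\sum_{a=1}^{b-1}\left(1-v_a/v_{a+1}\right)$ for $b=1,\dots,k$\;
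  Post $\pi_i=3\Lambda-\ell_i+q_b$ on each open machine $i$, where $v_b=s_i$\;
  Post $\pi_i=q_k$ on each closed machine $i$\;
}
\caption{Dynamic-Open}
\label{alg:open}
\end{algorithm}

The term $3\Lambda-\ell_i$ makes all open machines look equally loaded, and $q_b$ is a surcharge for
speed. Every phase, including the first, starts with all loads at most $2\Lambda$. In particular, a
reset opens all machines. So some fastest machine is open whenever prices are posted, that is,
$v_k=s_m$.

\subsection{The Competitive Ratio}

The first lemma says that a job picks a machine that is neither too slow nor needlessly fast.

\begin{lemma}\label{lem:choice}
If a job of size $p$ joins machine $i$, then $i$ is open when the job arrives, and
\begin{enumerate}
\item[(a)] $p/s_i\le\max\{\Lambda,L^*\}$;
\item[(b)] $p/s_h\ge\Lambda$ for every machine $h$ that is open at that time and has $s_h<s_i$.
\end{enumerate}
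\end{lemma}

\begin{proof}
An open machine of speed $v_a$ costs the job $C_a=3\Lambda+q_a+p/v_a$. A closed machine costs more
than $3\Lambda+q_k+p/s_m=C_k$. Hence $i$ is open, say with $s_i=v_b$, and $C_b=\min_aC_a$.
For $1\le a<k$,
\[
  C_{a+1}-C_a=\left(1-\frac{v_a}{v_{a+1}}\right)\left(\Lambda-\frac{p}{v_a}\right),
\]
and the first factor is positive.

(a) If $b<k$, then $C_b\le C_{b+1}$ gives $p/s_i\le\Lambda$. If $b=k$, then $p/s_i=p/s_m\le L^*$.

(b) Given such a machine $h$, we have $b>1$ and $s_h\le v_{b-1}$. Now $C_b\le C_{b-1}$ gives
$p/s_h\ge p/v_{b-1}\ge\Lambda$.
\end{proof}

The second lemma says that the scheme never abandons an estimate that exceeds the optimum.

\begin{lemma}\label{lem:phase}
If a phase with estimate $\Lambda$ ends, then $\Lambda\le L^*$.
\end{lemma}

\begin{proof}
Consider the moment just before the reset. Let $F$ be the set of machines that are strictly faster
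than every open machine (all machines, if none is open). It contains the fastest machines, since they
are all closed. Every machine in $F$ is closed, so during the phase its load grew from at most
$2\Lambda$ to more than $3\Lambda$. The set $J$ of jobs that joined $F$ during the phase therefore has
total size more than $\Lambda\sum_{i\in F}s_i$.

Fix an optimal schedule. If it places all of $J$ on $F$, then $L^*>\Lambda$. Otherwise it places some
job $j\in J$ on a machine $g\notin F$. By the definition of $F$, some open machine $h$ has
$s_h\ge s_g$. Loads only grow, so $h$ was also open when $j$ arrived. Since $j$ joined a machine in
$F$, which is strictly faster than $h$, Lemma~\ref{lem:choice}(b) gives
$L^*\ge p_j/s_g\ge p_j/s_h\ge\Lambda$.
\end{proof}

\begin{theorem}\label{thm:main}
Dynamic-Open is an $8$-competitive dynamic pricing scheme for makespan on related machines.
\end{theorem}

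\begin{proof}
A phase starts with all loads at most $2\Lambda$. By Lemma~\ref{lem:choice}, each job adds at most
$\max\{\Lambda,L^*\}$ to a load of at most $3\Lambda$. So throughout the phase,
\begin{equation}\label{eq:load}
  \max_i\ell_i\le4\max\{\Lambda,L^*\}.
\end{equation}
If the phase ends, then Lemma~\ref{lem:phase} and~\eqref{eq:load} bound the makespan at that moment by
$4L^*$, so the next estimate is at most $2L^*$. The first estimate is $0$. Thus $\Lambda\le2L^*$ in
every phase, and~\eqref{eq:load} bounds the final makespan by $8L^*$.
\end{proof}

\appendix

\section{Jobs That Arrive in Real Time}
\label{app:time}

Suppose that the jobs arrive at times $0\le r_1\le\dots\le r_n$, and that each machine serves its
queue in order without unnecessary idling. Let $w_i(t)$ be the time that machine $i$ needs, at time
$t$, to clear its queue. Job $j$ now minimizes $w_i(r_j)+p_j/s_i$ plus the price. The objective is
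the time at which all jobs are finished; let $C^*$ be its optimal value. We keep $\ell_i$ for the total
processing time ever assigned to machine $i$, and $L^*$ for the optimum with arrival times ignored.

\begin{theorem}
There is a $9$-competitive dynamic pricing scheme for related machines with real-time arrivals.
\end{theorem}

\begin{proof}
At time $t$, post the price $\pi_i+\ell_i-w_i(t)$ on machine $i$, where $\pi_i$ is the current price of
Dynamic-Open. This depends only on the past and the clock. Job $j$ then faces the costs
$\ell_i+p_j/s_i+\pi_i$, exactly as before, so Theorem~\ref{thm:main} gives $\max_i\ell_i\le8L^*$.
After time $r_n$ no machine idles until its queue is empty, so all jobs finish by time $r_n+8L^*$.
Both $r_n$ and $L^*$ are at most $C^*$.
\end{proof}

\end{document}
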